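\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathsf E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
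\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\de}{\partial}

\title[Duality over linearly compact Lie superalgebras]{Duality of finitely generated modules over arbitrary linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every linearly compact Lie superalgebra we construct a canonical duality on the bounded derived category of finitely generated continuous modules, and we compute it on modules induced from any open subalgebra. This proves a conjecture of Cantarini, Caselli and Kac. The duality of finite conformal modules is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a linearly compact Lie superalgebra over a field $\F$ of characteristic $0$. Continuous $\g$-modules with discrete topology are usually studied through the \emph{generalized Verma modules}
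\[
M(F)=\Ind_\h^\g F,
\]
where $\h$ is an open subalgebra and $F$ is a finite-dimensional continuous $\h$-module. The classification of morphisms between these modules, recently completed for the exceptional Lie superalgebras \cite{CCK4}, displays a symmetry which reverses arrows.

Cantarini, Caselli and Kac \cite{CCK1} explained this symmetry by means of the conformal dual $M^c$ of a module over a Lie conformal superalgebra, a notion developed in \cite{BKLR}. They assume that $\g$ is the annihilation algebra of a $\Z$-graded Lie conformal superalgebra, that the gradation has depth at most $3$, that $\g_{-1}$ and $\g_{-3}$ are purely odd, and that $\g_{-2}$ is the space of translations. For $\h=\g_{\geq0}$ and a $\g_0$-module $F$ they prove \cite[Theorem 3.17]{CCK1} that $M(F)^c\cong M(F^\vee)$, where $F^\vee$ is the module $F^*$ shifted by the character
\begin{equation}\label{chi}
\chi(a)=\str(\ad a|_{\g/\h}),\qquad a\in\h.
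\end{equation}
The assumptions have to be checked for each algebra. This was done in \cite{CCK1} for $W(r,s)$, for the simple algebras of growth $1$ and for $E(5,10)$, $E(3,6)$, $E(3,8)$, and in \cite{CCK3} for $E(4,4)$. It is conjectured in \cite{CCK1} that a duality functor taking $M(F)$ to $M(F^\vee)$ exists for every transitive pair $(\g,\h)$.

In this paper we prove the conjecture, with no transitivity hypothesis, as part of a statement about all finitely generated continuous modules. We define the dual $\D M$ of such a module by the universal property
\begin{equation}\label{univintro}
\Hom_\g(\D M,N)\cong\Hom_\g(\F,M\otimes N),
\end{equation}
where morphisms are taken in the derived category. This definition involves no gradation, no conformal structure and no open subalgebra. Our main result, Theorem \ref{main}, says that $\D$ exists on the whole bounded derived category of finitely generated continuous modules, that $\D\D\cong\id$, and that
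\[
\D M(F)\cong M(F^\vee)[r],\qquad r=\dim(\g/\h)_{\bar0},
\]
for all open subalgebras $\h$ simultaneously. The conjectured functor is $H^{-r}\D$ (Corollary \ref{conjecture}). The theorem also computes the dual of any module induced from a finitely generated $\h$-module. Moreover, for each $d$, it gives an exact duality on modules of Gelfand--Kirillov dimension at most $d$ modulo those of smaller dimension. One cannot ask for an anti-equivalence of the abelian category itself: none taking $M(F)$ to $M(F^\vee)$ exists even for $W(1)$ (Proposition \ref{nogo}).

We also prove that $\D M$ does not change when $\g$ is replaced by a closed subalgebra over which $M$ is still finitely generated (Theorem \ref{restriction}). It follows that the conformal dual of any finite conformal module is a cohomology module of $\D M$ (Theorem \ref{conformal}). Thus the main theorem of \cite{CCK1} is a special case of ours, and it holds for the conformal dual without the assumptions on the gradation (Corollary \ref{cck}).

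Several forms of this duality were known. If $\dim\g<\infty$, then $\D$ is $R\Hom_{U(\g)}(-,U(\g))$ up to a twist and a shift. In that setting the character \eqref{chi} goes back to Duflo \cite{Du}. Chemla \cite{Ch1} proved the duality for modules induced from finite-dimensional subalgebras of a Lie superalgebra; see also \cite{Ch2} for annihilators of coinduced modules. For $\Z$-graded algebras generated in degrees $-1,0,1$ and admitting a semi-infinite character, modules with a Verma flag carry the duality of Arkhipov and Soergel \cite{Ar,So}, which Brundan extended to superalgebras \cite[Corollary 5.7]{Br}. For Tate Lie algebras, semi-infinite cohomology yields a duality of suitably modified derived categories, see Positselski \cite{Po} and Dhillon \cite[Theorem 5.6]{Dh}. Definition \eqref{univintro} is modelled on that pairing, and for purely even $\g$ parts (a) and (b) of Theorem \ref{main} should be regarded as a concrete form of those results. In the presence of odd directions a module need not have a finite resolution by the $M(F)$, so a duality on Verma modules does not extend formally. We construct $\D M$ directly, as a truncated dual of a Spencer-type complex. Its cohomology is controlled by filtrations and local duality, a method used by Yekutieli and Zhang \cite{YZ} for noetherian rings.

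The paper is arranged as follows. In Section \ref{sec2} we define duals and compute them for induced modules. In Section \ref{sec3} we construct the dual of an arbitrary module, and in Section \ref{sec4} we prove the main theorem. Section \ref{sec5} deals with restriction to subalgebras and with conformal duals. Section \ref{sec6} contains examples.

\section{Continuous modules and their duals}\label{sec2}

All subspaces are $\Z/2\Z$-graded, and morphisms are even. We write $\uHom$ for the superspace of all linear maps and $\Pi$ for the change of parity. Symmetric and exterior powers are taken in the super sense, and $U_k(\g)$ is the PBW filtration of $U(\g)$.

A $\g$-module is \emph{continuous} if each of its vectors has an open annihilator. Let $\cC(\g)$ be the category of continuous modules and $\cM(\g)$ the subcategory of finitely generated ones. The letter $\h$ always denotes an open subalgebra. We set $W=\g/\h$ and $\dim W=(r|s)$.

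\begin{lemma}\label{open}
If $V\subset\g$ is an open subspace, then $V'=\{x\in V:[x,\g]\subset V\}$ is an open subalgebra.
\end{lemma}
\begin{proof}
Choose an open subspace $V_1\subset V$ with $[V_1,V_1]\subset V$, and a basis $e_1,\dots,e_t$ of a complement to $V_1$. Then $V'$ contains the open subspace $\{x\in V_1:[x,e_i]\in V\text{ for all }i\}$. It is a subalgebra by the Jacobi identity.
\end{proof}

In any $\g$-module the vectors with open annihilator form a submodule. Hence $\Ind=\Ind_\h^\g$ is an exact functor $\cC(\h)\to\cC(\g)$, left adjoint to restriction.

Let $\cM(\g,\h)\subset\cM(\g)$ consist of the modules which are unions of finite-dimensional $\h$-submodules. These are exactly the quotients of the modules $M(F)$. By Lemma \ref{open}, any finite set of objects of $\cM(\g)$ lies in some $\cM(\g,\h)$: it suffices that $\h$ annihilate their generators. For the PBW filtration we have $\gr M(F)=S(W)\otimes F$, so $M(F)$ is noetherian. Thus $\cC(\g)$ is a locally noetherian Grothendieck category, and $\cM(\g,\h)$ is closed under subquotients.

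In particular $\cC(\g)$ has enough injectives, and directed unions of injectives are injective \cite{Ga}. Restriction to $\h$ and tensor product with a finite-dimensional continuous module preserve injectives, since they have exact left adjoints. We say that a $\g$-module is \emph{$\h$-injective} if it is injective in $\cC(\h)$.

If a finite-dimensional subspace $M_0$ generates $0\ne M\in\cM(\g)$, then for large $k$ the dimension of $U_k(\g)M_0$ is a polynomial in $k$, with leading term $e\,k^d/d!$, say. The \emph{dimension} $d(M)=d$ and the \emph{multiplicity} $e(M)=e$ do not depend on $M_0$. We set $d(0)=-1$. As usual, the modules with $d(M)\leq d$ form a Serre subcategory $\cM_d$, and we have $\cM(\g,\h)\subset\cM_r$.

Let $\cD(\g)=D^b(\cM(\g))$. We identify it with the full subcategory of $D(\cC(\g))$ formed by the complexes with bounded, finitely generated cohomology \cite[Theorem 13.2.8]{KS}. For complexes, $\Hom_\g$ means morphisms in $D(\cC(\g))$.

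\begin{definition}\label{defdual}
A \emph{dual} of $A\in\cD(\g)$ is an object $\D A=\D_\g A\in\cD(\g)$ together with an isomorphism
\begin{equation}\label{univ}
\Hom_\g(\D A,N)\cong\Hom_\g(\F,A\otimes N),
\end{equation}
natural in $N\in D^+(\cC(\g))$.
\end{definition}

By Yoneda's lemma, a dual is unique up to a unique isomorphism and depends contravariantly on $A$. A finite-dimensional module $F$ has dual $F^*$.

To compute the right-hand side of \eqref{univ} we use the standard resolution $K_\bullet\to\F$ with $K_p=M(\Lambda^pW)$. It is exact because its associated graded is the Koszul complex of $W$. For a $\g$-module $V$, the complex $\Hom_\g(K_\bullet,V)$ is the relative Chevalley--Eilenberg complex \cite{Fu}. Its terms are $C^p(\g,\h;V)=\Hom_\h(\Lambda^pW,V)$, and its differential is
\begin{equation}\label{CE}
(\delta\phi)(x_0,\dots,x_p)=\sum_i\pm x_i\phi(\dots,\hat x_i,\dots)+\sum_{i<j}\pm\phi([x_i,x_j],\dots,\hat x_i,\dots,\hat x_j,\dots),
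\end{equation}
with the usual signs. If $V$ is $\h$-injective, then $\Ext^q_\g(K_p,V)=\Ext^q_\h(\Lambda^pW,V)=0$ for $q>0$. Therefore, for a bounded below complex $V$ of $\h$-injective modules,
\begin{equation}\label{compute}
\Hom_\g(\F,V)=H^0\big(C^\bullet(\g,\h;V)\big).
\end{equation}

\begin{definition}
Let $\Ber$ be the one-dimensional $\h$-module of parity $s\bmod 2$ with character \eqref{chi}. For a finite-dimensional continuous $\h$-module $F$ we set $F^\vee=F^*\otimes\Ber$.
\end{definition}

Up to parity, this is the shifted dual of \cite{CCK1}. Note that $F^{\vee\vee}\cong F$.

\begin{lemma}\label{koszul}
For $n\in\Z$ let $Q_n$ be the Koszul complex of $\h$-modules with terms $Q_n^p=\uHom(\Lambda^pW,S^{n+p}W)$. Then $H^p(Q_n)\cong\Ber^*$ for $(n,p)=(s-r,r)$, and $H^p(Q_n)=0$ otherwise.
\end{lemma}
\begin{proof}
Fix a basis of $W$ consisting of even vectors $x_1,\dots,x_r$ and odd vectors $\theta_1,\dots,\theta_s$. Then $\bigoplus_nQ_n$ is the tensor product of the complexes
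\[
\F[x_i]\xrightarrow{x_i}\F[x_i]\qquad\text{and}\qquad\F[\theta_j]\xrightarrow{\theta_j}\F[\theta_j]\xrightarrow{\theta_j}\cdots.
\]
So its cohomology is the line spanned by the class of $x_1^*\wedge\dots\wedge x_r^*\otimes\theta_1\cdots\theta_s$. On this line $\mathfrak{gl}(W)$ acts by a character. Evaluating it on diagonal matrices, we find that it equals $-\str$.
\end{proof}

\begin{proposition}\label{shapiro}
There is an isomorphism $\Hom_\g(\F,\Ind Y)\cong\Hom_\h(\Ber[r],Y)$, natural in $Y\in D^+(\cC(\h))$.
\end{proposition}
\begin{proof}
Let $J$ be injective in $\cC(\h)$. The PBW filtration $J_k$ of $\Ind J$ consists of $\h$-submodules, and the quotients $J_k/J_{k-1}=S^kW\otimes J$ are injective. Hence all the $J_k$, and $\Ind J$ itself, are injective in $\cC(\h)$.

Filter $C^\bullet(\g,\h;\Ind J)$ by the subcomplexes with terms $\Hom_\h(\Lambda^pW,J_{n+p})$, $n\in\Z$. This filtration is exhaustive, and it is bounded below in each term. By \eqref{CE}, its $n$-th quotient is $\Hom_\h(Q_n^*,J)$. Since $J$ is injective, Lemma \ref{koszul} shows that the cohomology of $C^\bullet(\g,\h;\Ind J)$ is concentrated in degree $r$, where it is naturally isomorphic to $\Hom_\h(\Ber,J)$.

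The canonical truncation in degree $r$ therefore connects $C^\bullet(\g,\h;\Ind J)$ to $\Hom_\h(\Ber,J)[-r]$ by two quasi-isomorphisms, natural in $J$. Apply them termwise to an injective resolution of $Y$ and use \eqref{compute}.
\end{proof}

\begin{corollary}\label{induced}
If $V\in\cD(\h)$ has a dual, then so does $\Ind V$, and
\[
\D_\g(\Ind V)\cong\Ind(\D_\h V\otimes\Ber)[r].
\]
In particular $\D M(F)\cong M(F^\vee)[r]$.
\end{corollary}
\begin{proof}
Since $(\Ind V)\otimes N\cong\Ind(V\otimes N)$, we have natural isomorphisms
\begin{align*}
\Hom_\g(\F,(\Ind V)\otimes N)&\cong\Hom_\h(\F,V\otimes N\otimes\Ber^*[-r])\\
&\cong\Hom_\h(\D_\h V\otimes\Ber[r],N)\\
&\cong\Hom_\g(\Ind(\D_\h V\otimes\Ber)[r],N).\qedhere
\end{align*}
\end{proof}

\section{Construction of the dual}\label{sec3}

The existence of duals requires only the standard filtrations defined below. The more general ones will be needed in Section \ref{sec5}.

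\begin{definition}\label{filtration}
A \emph{filtration} of $\g$ is a chain of open subspaces $\h=\g^0\subset\g^1\subset\cdots$ such that $[\g^i,\g^j]\subset\g^{i+j}$, and $\g^i=\g$ for large $i$. It is \emph{standard} if $\g^1=\g$. We denote by $\n=\bigoplus_{i\geq1}\g^i/\g^{i-1}$ the associated finite-dimensional, positively graded Lie superalgebra.

A \emph{good filtration} of $M\in\cM(\g)$ is an exhaustive increasing filtration by finite-dimensional subspaces $M_k$, zero for $k\ll0$, such that:
\begin{itemize}
\item $\g^iM_k\subset M_{k+i}$ for all $i\geq0$ and all $k$;
\item the $\n$-module $G=\gr M$ is finitely generated over the polynomial ring $B=S(\fb)$, for some purely even abelian subalgebra $\fb\subset\n_1$.
\end{itemize}
\end{definition}

For a standard filtration, $\n=W$ is abelian and we take $\fb=W_{\bar0}$. In this case every $M\in\cM(\g,\h)$ has the good filtration $M_k=U_k(\g)M_0$, where $M_0$ is a finite-dimensional generating $\h$-submodule. For any good filtration, still in the standard case, $d(M)$ and $e(M)$ are the Krull dimension and the multiplicity of the $B$-module $G$.

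We write $Y^\circ$ for the graded dual of a graded space $Y$, and $\m$ for the augmentation ideal of $B$. We use the following consequences of graded local duality \cite[\S\S3.5--3.6]{BH}. Up to a shift of the grading, $H^j_\m(G)^\circ$ is isomorphic to $\Ext_B^{\dim\fb-j}(G,B)$. This finitely generated $B$-module has dimension at most $j$. It vanishes for $j>\dim G$, and for $j=\dim G$ it has the same dimension and multiplicity as $G$. In particular $H^j_\m(G)$ vanishes in large degrees.

Let $\cO_\n=U(\n)^\circ$, with the action of $\n$ induced by right multiplication. For an $\n$-module $Y$ let $C^\bullet(\n,Y)=\uHom(\Lambda^\bullet\n,Y)$ be the Chevalley--Eilenberg complex. A subscript will indicate the degree coming from the gradings of $\n$ and $Y$.

\begin{lemma}\label{graded}
Let $\n$, $\fb$, $G$ be as in Definition \ref{filtration}.
\begin{itemize}
\item[(a)] There is $n_0$ such that $C^\bullet(\n,G)_n$ is acyclic for all $n>n_0$.
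\item[(b)] We have $H^j(\n,G\otimes\cO_\n)\cong H^j_\m(G)$ as graded spaces. If $\n'\subset\n$ is a graded subalgebra containing $\fb$, then the restriction map $C^\bullet(\n,G\otimes\cO_\n)\to C^\bullet(\n',G\otimes\cO_{\n'})$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
We use the Hochschild--Serre spectral sequence \cite{Fu}
\begin{equation}\label{HS}
E_1^{pq}=H^q\big(\fb,\Lambda^p(\n/\fb)^*\otimes Y\big)\Longrightarrow H^{p+q}(\n,Y).
\end{equation}

(a) The space $H^\bullet(\fb,G)=\Ext_B^\bullet(\F,G)$ is finite-dimensional, so it vanishes in degrees larger than some $n_0$. Each $\Lambda^p(\n/\fb)^*$ has a finite filtration whose quotients are trivial $\fb$-modules of degree $\leq0$. So for $Y=G$ every term of \eqref{HS} vanishes in degrees larger than $n_0$.

(b) Let $y_1,y_2,\dots$ be a basis of $\fb$. These elements commute and are $\ad$-nilpotent on $\n$. Hence any subset of them generates an Ore set in $U(\n)$ \cite[Lemma 4.2]{Ma}. It follows that the \v Cech complex
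\[
\check G=\Big(G\to\bigoplus_iG_{y_i}\to\bigoplus_{i<j}G_{y_iy_j}\to\cdots\Big),
\]
whose cohomology is $H_\m^\bullet(G)$, is a bounded complex of graded $\n$-modules. For a graded $\n$-module $Y$ put $\Gamma(Y)=C^\bullet(\n,Y\otimes\cO_\n)$. The functor $\Gamma$ is exact, and evaluation of $0$-cochains at $1\in U(\n)$ is a natural chain map $\Gamma(Y)\to Y$. We claim that both maps
\begin{equation}\label{roof}
\Gamma(G)\longleftarrow\Gamma(\check G)\longrightarrow\check G
\end{equation}
are quasi-isomorphisms.

Suppose that some $y\in\fb$ acts bijectively on $Y$. It acts locally nilpotently on $\Lambda^p(\n/\fb)^*\otimes\cO_\n$, hence bijectively on the tensor product of these two modules. The $\fb$-cohomology of this product is then zero, and $\Gamma(Y)$ is acyclic by \eqref{HS}. This proves the claim for the first map.

Suppose now that $Y$ vanishes in large degrees. Then $Y\otimes\cO_\n$ is the whole graded space of linear maps $U(\n)\to Y$. By the tensor identity it is the graded module coinduced from the vector space $Y$. So $\Gamma(Y)\to Y$ is a quasi-isomorphism. This applies to the cohomology modules of $\check G$, and proves the claim for the second map.

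Finally, restriction to $\n'$ maps the diagram \eqref{roof} to the corresponding diagram for $\n'$, and it is the identity on $\check G$.
\end{proof}

Fix a filtration of $\g$ and a good filtration of $M$. The filtration of $\g$ induces one on $\Lambda^pW$. Let $T^p=\uHom(\Lambda^pW,M)$, and let $T^p_n\subset T^p$ consist of the maps which raise the filtration degree by at most $n$. The $T_n^p$ are finite-dimensional $\h$-modules with union $T^p$, and
\[
T^p_n/T^p_{n-1}=C^p(\n,G)_n.
\]
For $N\in\cC(\g)$ we have $C^p(\g,\h;M\otimes N)=\Hom_\h(\F,T^p\otimes N)$.

Choose elements $x_\alpha\in\g^{w_\alpha}$, $w_\alpha\geq1$, which lift a homogeneous basis of $\n$. Their images form a basis of $W$. Let $\epsilon_\alpha:T^p\to T^{p+1}$ be exterior multiplication by the corresponding vector of the dual basis. Evaluate \eqref{CE} on the $x_\alpha$, and separate the terms in which $\g$ acts on $N$. This gives
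\begin{equation}\label{split}
\delta=\delta'\otimes1+\sum_\alpha\pm\epsilon_\alpha\otimes x_\alpha,\qquad
\delta'T_n^p\subset T_n^{p+1},\qquad\epsilon_\alpha T_n^p\subset T_{n-w_\alpha}^{p+1},
\end{equation}
where $\delta'$ induces on $\gr T^\bullet$ the differential of $C^\bullet(\n,G)$. Hence the spaces
\[
C_n^p(M,N)=\Hom_\h(\F,T_n^p\otimes N)=\Hom_\g\big(M((T_n^p)^*),N\big)
\]
form a subcomplex of $C^\bullet(\g,\h;M\otimes N)$, natural in $N$. By Yoneda's lemma $C_n^\bullet(M,N)=\Hom_\g(X_n(M),N)$ for a unique complex of generalized Verma modules
\[
X_n(M)=\Big(\cdots\to M((T_n^2)^*)\to M((T_n^1)^*)\to M((T_n^0)^*)\Big),
\]
placed in degrees $\leq0$. By \eqref{split}, its differential has the form
\begin{equation}\label{diffX}
u\otimes\xi\longmapsto\pm u\otimes(\xi\circ\delta')+\sum_\alpha\pm ux_\alpha\otimes(\xi\circ\epsilon_\alpha),\qquad u\in U(\g).
\end{equation}

We filter $X_n(M)$ as follows. Give $(T_n^p)^*$ the filtration dual to that of $T^p_n$, so that $\xi$ has degree $\leq-k$ if it vanishes on $T_{k-1}^p$. To $x_{\alpha_1}\cdots x_{\alpha_t}\otimes\xi$ assign the degree $w_{\alpha_1}+\dots+w_{\alpha_t}+\deg\xi$. This filtration is exhaustive and bounded below. By \eqref{split} and \eqref{diffX} it is preserved by the differential.

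\begin{lemma}\label{stable}
Let $n\geq n_0$, with $n_0$ as in Lemma \ref{graded}.
\begin{itemize}
\item[(a)] The natural surjection $X_{n+1}(M)\to X_n(M)$ is a quasi-isomorphism.
\item[(b)] The graded dual of $\gr X_n(M)$ is a subcomplex of $C^\bullet(\n,G\otimes\cO_\n)$, and the inclusion is a quasi-isomorphism. In particular $H^{-j}(\gr X_n(M))\cong H^j_\m(G)^\circ$ as graded spaces.
\end{itemize}
\end{lemma}
\begin{proof}
(a) On the kernel, the sum over $\alpha$ in \eqref{diffX} vanishes, because $w_\alpha\geq1$. So the kernel is induced from the dual of the complex of $\h$-modules $C^\bullet(\n,G)_{n+1}$, which is acyclic.

(b) By the PBW theorem, the term of $\gr X_n(M)$ in degree $-p$ is
\[
U(\n)\otimes\big(C^p(\n,G)_{\leq n}\big)^*.
\]
Its graded dual is $Z_n^p=C^p(\n,G)_{\leq n}\otimes\cO_\n$. By \eqref{diffX}, the dual differential is that of $C^\bullet(\n,G\otimes\cO_\n)=\bigcup_kZ_k^\bullet$. The quotient $Z_k^\bullet/Z_{k-1}^\bullet$ is the tensor product of the complex $C^\bullet(\n,G)_k$ with the vector space $\cO_\n$, and is acyclic for $k>n$. The last assertion follows from Lemma \ref{graded}(b).
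\end{proof}

\begin{proposition}\label{existence}
Every object of $\cD(\g)$ has a dual. The functor $\D$ satisfies $\D(A[1])\cong(\D A)[-1]$, and it takes distinguished triangles to distinguished triangles, up to the sign of one arrow. For a module $M$ with a good filtration, $\D M\cong X_n(M)$ for all $n\geq n_0$.
\end{proposition}
\begin{proof}
The graded module of $H^{-j}(X_n(M))$, for the induced filtration, is a subquotient of $H^{-j}(\gr X_n(M))$. So by Lemma \ref{stable}(b) we have $X_n(M)\in\cD(\g)$.

Let $N\to I$ be a bounded below injective resolution. The terms of $M\otimes I$ are $\h$-injective, as they are unions of the terms of the $M_k\otimes I$. By Lemma \ref{stable}(a) the inclusions $C_k^\bullet(M,I)\subset C_{k+1}^\bullet(M,I)$, $k\geq n$, are quasi-isomorphisms. Hence so is the inclusion
\begin{equation}\label{inclusion}
\Hom^\bullet_\g(X_n(M),I)=C_n^\bullet(M,I)\subset C^\bullet(\g,\h;M\otimes I).
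\end{equation}
Taking $H^0$ and using \eqref{compute}, we obtain \eqref{univ}.

Now let $A$ be a bounded complex with terms in $\cM(\g,\h)$, and use the standard filtration of $\g$. Working from left to right, choose finite-dimensional generating $\h$-submodules $A_0^i\subset A^i$ which form a subcomplex. They define good filtrations preserved by the differential. The construction of $X_n$, and the inclusion \eqref{inclusion}, are additive and natural for filtration-preserving maps. So we may form the total complex $X_n(A)$, and for large $n$ it is a dual of $A$.

In the same way, any chain map $f:A\to A'$ between such complexes preserves suitable filtrations. Then $X_n(f)$ represents $\D f$. Give the cone of $f$ the direct sum filtration. Then $X_n$ takes it to the cone of $X_n(f)$ shifted by $-1$. This proves the assertion on triangles, and the one on shifts is clear.
\end{proof}

For $M\in\cM(\g)$ we set
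\[
\E^j(M)=H^{-j}(\D M).
\]

\begin{proposition}\label{estimates}
Let $M\in\cM(\g,\h)$ be nonzero and let $d=d(M)$. Then $\E^j(M)\in\cM(\g,\h)$ and $d(\E^j(M))\leq j$ for $j\geq 0$, and $\E^j(M)=0$ unless $0\leq j\leq d$. If $d(\E^d(M))=d$, then $e(\E^d(M))\leq e(M)$.
\end{proposition}
\begin{proof}
Use the standard filtration of $\g$. The module $\E^j(M)$ is a subquotient of a term of $X_n(M)$, and the induced filtration on it is good. By Lemma \ref{stable}(b), the Hilbert function of $\gr\E^j(M)$ is bounded by that of $H^j_\m(G)^\circ$. It remains to apply the facts on local duality recalled above.
\end{proof}

\section{The duality theorem}\label{sec4}

For $A,A'\in\cD(\g)$, the symmetry of the tensor product and \eqref{univ} give natural isomorphisms
\[
\sigma_{A,A'}:\Hom_\g(\D A,A')\longrightarrow\Hom_\g(\D A',A),\qquad\sigma_{A',A}=\sigma_{A,A'}^{-1}.
\]
Let $\eta_A=\sigma_{A,\D A}(\id):\D\D A\to A$. This morphism is natural in $A$, and $\sigma_{A,A'}(f)=\eta_A\circ\D f$. Since $\sigma_{\D A,A}(\eta_A)=\id$, we get
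\begin{equation}\label{triangle}
\eta_{\D A}\circ\D(\eta_A)=\id_{\D A}.
\end{equation}

\begin{proposition}\label{biduality}
The morphism $\eta_A$ is an isomorphism for every $A\in\cD(\g)$.
\end{proposition}
\begin{proof}
Call $A$ \emph{reflexive} if $\eta_{A[l]}$ is an isomorphism for all $l$. By Proposition \ref{existence} and the five lemma, if two vertices of a distinguished triangle are reflexive, then so is the third.

By Corollary \ref{induced}, $M(F)[l]$ is isomorphic to the dual of $M(F^\vee)[r-l]$. So $\eta_{M(F)[l]}$ is a split epimorphism, by \eqref{triangle}. By the same corollary, its source is isomorphic to $M(F)[l]$. A surjective endomorphism of a noetherian module is bijective, so $M(F)$ is reflexive. Hence bounded complexes of generalized Verma modules are reflexive.

For a general module $M\in\cM(\g,\h)$ we use the way-out argument of \cite[I.7]{Ha}. For every $k$ there is an exact sequence
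\[
0\to M'\to P_k\to\dots\to P_0\to M\to0,
\]
where $P_i=M(F_i)$ and $M'\in\cM(\g,\h)$. It gives a distinguished triangle
\[
M'[k]\to P\to M\to M'[k+1]
\]
with $P$ reflexive. By Proposition \ref{estimates}, $\D M'$ has cohomology only in degrees $-r,\dots,0$. So $\D\D M'$ has no cohomology in degrees larger than $r$, whatever $k$ is. Given $i$ and $l$, for $k$ large enough the maps
\[
H^i(P[l])\to H^i(M[l])\qquad\text{and}\qquad H^i(\D\D(P[l]))\to H^i(\D\D(M[l]))
\]
are therefore bijective. By naturality, $H^i(\eta_{M[l]})$ is bijective. Thus $M$ is reflexive. The case of complexes follows by induction on the number of nonzero cohomology modules.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $\g$ be a linearly compact Lie superalgebra over a field of characteristic $0$.
\begin{itemize}
\item[(a)] Formula \eqref{univ} defines an anti-equivalence $\D$ of the bounded derived category of finitely generated continuous $\g$-modules, and $\D\D\cong\id$.
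\item[(b)] For every open subalgebra $\h$, with $r=\dim(\g/\h)_{\bar0}$, and every $V\in\cD(\h)$,
\[
\D_\g(\Ind_\h^\g V)\cong\Ind_\h^\g(\D_\h V\otimes\Ber)[r].
\]
In particular $\D M(F)\cong M(F^\vee)[r]$ for every finite-dimensional continuous $\h$-module $F$.
\item[(c)] For $M\in\cM(\g)$ we have $\E^j(M)=0$ unless $0\leq j\leq d(M)$, and $d(\E^j(M))\leq j$ for $j\geq 0$.
\item[(d)] For every $d\geq0$, the functor $\E^d$ induces an exact anti-equivalence of $\cM_d/\cM_{d-1}$ whose square is isomorphic to the identity. If $d(M)=d$, then $\E^d(M)$ has the same dimension and multiplicity as $M$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts (a), (b) and (c) follow from Propositions \ref{existence}, \ref{estimates}, \ref{biduality} and Corollary \ref{induced}. Let us prove (d).

By (c), $\E^d$ preserves $\cM_d$ and annihilates $\cM_{d-1}$. An exact sequence $0\to M'\to M\to M''\to0$ in $\cM_d$ gives an exact sequence
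\[
0\to\E^d(M'')\to\E^d(M)\to\E^d(M')\to\E^{d-1}(M''),
\]
whose last term lies in $\cM_{d-1}$. So $\E^d$ induces an exact contravariant functor on the quotient category.

For $M\in\cM_d$ consider the truncation triangle $\E^d(M)[d]\to\D M\to Z\to$. By (c), the cohomology of $Z$ lies in $\cM_{d-1}$, and hence so does that of $\D Z$. Applying $\D$ and taking $H^0$, we obtain a natural map
\begin{equation}\label{unit}
M\longrightarrow\E^d(\E^d(M))
\end{equation}
with kernel and cokernel in $\cM_{d-1}$. If $d(M)=d$, it follows that $d(\E^d(M))=d$. Proposition \ref{estimates} then gives $e(M)=e(\E^d\E^d(M))\leq e(\E^d(M))\leq e(M)$.
\end{proof}

The next corollary contains the conjecture of \cite{CCK1}.

\begin{corollary}\label{conjecture}
Let $\h$ be any open subalgebra of $\g$. Then $M\mapsto M^\star=\E^r(M)$ is a left exact contravariant functor from $\cM(\g,\h)$ to itself, and
\[
M(F)^\star\cong M(F^\vee)
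\]
for every finite-dimensional continuous $\h$-module $F$. On modules having a finite filtration with quotients of the form $M(F)$, this functor is an exact anti-equivalence, and $M^{\star\star}\cong M$. Moreover, in the category $\cC(\g)$,
\[
\Ext^i_\g(M(F_1),M(F_2))\cong\Ext^i_\g(M(F_2^\vee),M(F_1^\vee)),\qquad i\geq0.
\]
\end{corollary}
\begin{proof}
Left exactness follows from the inclusion $\cM(\g,\h)\subset\cM_r$. If $M$ has a filtration as in the statement, then $\D M\cong M^\star[r]$ by Theorem \ref{main}(b), and $M^\star$ has such a filtration too. The rest follows from Theorem \ref{main}(a).
\end{proof}

\begin{remark}
Suppose that $\g$ and $M\in\cM(\g,\h)$ are $\Z$-graded, with $\h=\g_{\geq0}$. We can choose $M_0$ graded, and then $X_n(M)$ is a complex of graded modules. So the functors $\E^j$ preserve the category $\mathcal P$ of \cite{CCK1}.
\end{remark}

\begin{corollary}\label{irreducible}
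Let $L$ be an irreducible continuous module and let $d=d(L)$. Every nonzero submodule of $\E^d(L)$ has dimension $d$, and every proper quotient has smaller dimension. If $\E^d(L)$ has an irreducible submodule $L^\dagger$, then $L^\dagger$ is unique, $L^{\dagger\dagger}\cong L$, and $e(L^\dagger)=e(L)$.

In particular, if all the modules $M(F)$ for the pair $(\g,\h)$ have finite length, then $L\mapsto L^\dagger$ is an involution on the isomorphism classes of irreducible modules in $\cM(\g,\h)$.
\end{corollary}
\begin{proof}
For $T\in\cM_{d-1}$ we have
\[
\Hom_\g(T,\E^d(L))=\Hom_\g(T[d],\D L)\cong\Hom_\g(L,(\D T)[-d])=0,
\]
because $(\D T)[-d]$ has cohomology only in positive degrees. Moreover $\E^d(L)$ is simple in $\cM_d/\cM_{d-1}$, by Theorem \ref{main}(d). This proves the first assertion, the uniqueness of $L^\dagger$, and the equality of multiplicities.

The composite of \eqref{unit} with $\E^d\E^d(L)\to\E^d(L^\dagger)$ is invertible in the quotient category. So it is nonzero, and it embeds $L$ in $\E^d(L^\dagger)$. The last assertion holds because $\E^d(L)$ is a quotient of some $M(F)$.
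\end{proof}

\section{Restriction to subalgebras and conformal duals}\label{sec5}

Let $\fa\subset\g$ be a closed subalgebra, and let $M\in\cM(\g)$ be finitely generated over $\fa$. Under \eqref{univ}, the identity of $\D_\g M$ corresponds to a morphism $\F\to M\otimes\D_\g M$. Restricting it to $\fa$ and applying \eqref{univ} for $\fa$, we obtain a morphism
\[
\rho_M:\D_\fa M\longrightarrow\D_\g M
\]
in $D^+(\cC(\fa))$, natural in $M$.

\begin{theorem}\label{restriction}
The morphism $\rho_M$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $M_0$ be a finite-dimensional subspace generating $M$ over $\fa$. For $k,i\geq0$ put
\[
M_k=U_k(\fa)M_0,\qquad\g^i=\{x\in\g:xM_l\subset M_{l+i}\text{ for all }l\geq 0\}.
\]
Clearly $[\g^i,\g^j]\subset\g^{i+j}$ and $\fa\subset\g^1$. Since $\g M_0$ is finite-dimensional, it lies in $M_m$ for some $m\geq1$. For $x\in\g$ we have
\[
xM_k\subset\sum_{j=0}^kU_{k-j}(\fa)\big((\ad\fa)^jx\big)M_0.
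\]
This shows that $\g^m=\g$. It also shows that $\h=\g^0$ contains every $x$ such that $(\ad\fa)^jx$ annihilates $M_0$ for all $j<m$. By repeated use of Lemma \ref{open}, these $x$ form an open subspace. So the $\g^i$ are a filtration of $\g$.

The space $\n'=\fa/(\fa\cap\h)$ is an abelian subalgebra of $\n$ contained in $\n_1$, and $G=\gr M$ is finitely generated over $S(\n')$. Hence, with $\fb=\n'_{\bar0}$, the filtration $M_k$ is good both for $\g$ and for the standard filtration of $\fa$ attached to $\fa\cap\h$. Let $X_n^\g$ and $X_n^\fa$ be the corresponding complexes, for $n$ large.

Restriction of cochains from $\g$ to $\fa$ is a map $C^\bullet(\g,\h;M\otimes N)\to C^\bullet(\fa,\fa\cap\h;M\otimes N)$. It computes the restriction map on $\Hom(\F,M\otimes N)$, and it respects the subcomplexes $C_n^\bullet$. So $\rho_M$ is represented by the chain map
\[
X_n^\fa\to X_n^\g,\qquad u\otimes\xi\mapsto u\otimes(\xi\circ\mathrm{res}),
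\]
where $\mathrm{res}$ restricts an element of $T^p_n$ to $\Lambda^p\n'$. This map preserves the filtrations. In the notation of the proof of Lemma \ref{stable}, the graded dual of its associated graded map is the restriction of cochains from the complex $Z_n^\bullet$ of $\n$ to that of $\n'$. This is a quasi-isomorphism, by Lemmas \ref{stable}(b) and \ref{graded}(b). Both filtrations are exhaustive and bounded below, so $X_n^\fa\to X_n^\g$ is a quasi-isomorphism.
\end{proof}

We now recall what we need from \cite[\S\S2--3]{CCK1}. From here to the end of the section, $(r,s)$ denotes the type of a Lie conformal superalgebra $R$, which is finitely generated over the algebra $\F[\de]$ of polynomials in $r$ even and $s$ odd variables $\de_i$. Let $\fd$ be the span of the $\de_i$.

Conformal $R$-modules are the same as continuous modules over the extended annihilation algebra $\fd\ltimes\mathcal A(R)$ \cite[Proposition 3.4]{CCK1}. Here $a\in R$ acts by a series $a_\lambda$ in $\lambda=(\lambda_1,\dots,\lambda_{r+s})$ with coefficients in $\mathcal A(R)$. These coefficients span a dense subspace of $\mathcal A(R)$, and $[\de_i,a_\lambda]=-\lambda_ia_\lambda$.

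Let $\de_i$ act on $\F[\lambda]$ by multiplication by $\lambda_i$, and similarly on $\F[\mu]$. The last relation then says that $a_\lambda:V\to\F[\lambda]\otimes V$ is $\fd$-linear, of parity $p(a)$, for every conformal module $V$. A conformal module $M$ is \emph{finite} if it is finitely generated over $\F[\de]$. Its \emph{conformal dual} $M^c$ is the space of $\fd$-linear maps $f_\mu:M\to\F[\mu]$ of either parity, with the action
\begin{equation}\label{confdual}
(\de_if)_\mu=-\mu_if_\mu,\qquad(a_\lambda f)_\mu=-(-1)^{p(a)p(f)}f_{\mu-\lambda}\circ a_\lambda.
\end{equation}
It is again a conformal module \cite[Proposition 3.7]{CCK1}.

Let $\g$ be the quotient of $\fd\ltimes\mathcal A(R)$ by any closed ideal meeting $\fd$ trivially. This includes the extended annihilation algebra itself, and the algebra $\g(R)\cong\mathcal A(R)$ of \cite{CCK1}.

\begin{theorem}\label{conformal}
For every continuous $\g$-module $M$ which is finitely generated over $\F[\de]$, there is a natural isomorphism $\E^r(M)\cong\Pi^sM^c$.
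\end{theorem}
\begin{proof}
\emph{Step 1: a pairing.} By Lemma \ref{koszul}, $H^r(\fd,\F[\de])$ is a line of parity $s$. It is annihilated by $\fd$, as is every $\Ext_{\F[\de]}(\F,-)$. So for free $\F[\de]$-modules $Y$ there is a natural isomorphism $H^r(\fd,Y)\cong Y/\fd Y$ of parity $s$. We place this change of parity on the right, where it produces no signs, and omit it from the notation.

For any $\fd$-module $N$ the module $\F[\mu]\otimes N$ is free. Its coinvariants are identified with $N$ by $P(\mu)\otimes v\mapsto P(-\de)v$. For a finitely generated $\fd$-module $M$, an even class $\gamma\in H^r(\fd,M\otimes N)$ and $f\in M^c$, we can therefore define
\[
\langle f,\gamma\rangle=(f_\mu\otimes1)\gamma\in H^r(\fd,\F[\mu]\otimes N)=N.
\]
By \eqref{confdual}, $\langle\de_if,\gamma\rangle=\de_i\langle f,\gamma\rangle$. On the other hand, by \eqref{univ} the class $\gamma$ is a morphism $\D_\fd M\to N[r]$, and so it induces a map $\bar\gamma:\E_\fd^r(M)\to N$.

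We claim that there is a natural isomorphism of $\fd$-modules $\theta_M:M^c\to\E^r_\fd(M)$ such that
\begin{equation}\label{theta}
\langle f,\gamma\rangle=\bar\gamma(\theta_Mf).
\end{equation}
Suppose first that $M$ is free. Then $\D_\fd M=\E^r_\fd(M)[r]$ by Corollary \ref{induced}, so $\gamma\mapsto\bar\gamma$ is a bijection onto $\Hom_\fd(\E^r_\fd(M),N)$. The map $\gamma\mapsto\langle-,\gamma\rangle$ is a bijection onto $\Hom_\fd(M^c,N)$, as one sees at once in rank one. Yoneda's lemma gives $\theta_M$. Both functors $M^c$ and $\E_\fd^r(M)$ are left exact, so $\theta$ extends, by free presentations, to all finitely generated $\fd$-modules. Finally, a homogeneous $f\in M^c$ is itself a morphism from $M$ to a free module of rank one, and it is the pullback of a generator of the dual of that module. So \eqref{theta} follows from the free case by naturality.

\emph{Step 2: the action of $R$.} Now let $M$ be as in the statement. Embed $\E^r_\g(M)$ in an injective object $N$ of $\cC(\g)$. The embedding is an element of
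\[
\Hom_\g(\E_\g^r(M),N)=\Hom_\g(\D_\g M,N[r])\cong\Hom_\g(\F,M\otimes N[r]).
\]
Let $\gamma\in H^r(\fd,M\otimes N)$ be its restriction to $\fd$. Then $\bar\gamma=H^{-r}(\rho_M)$. By Theorem \ref{restriction} and \eqref{theta}, the map $f\mapsto\langle f,\gamma\rangle$ is an $\F[\de]$-linear bijection of $M^c$ onto $\E^r_\g(M)$, natural in $M$. It remains to show that it commutes with every $a_\lambda$.

The maps $a_\lambda:V\to\F[\lambda]\otimes V$ form a natural transformation between exact functors from $\cC(\g)$ to $\cC(\fd)$, and it vanishes for $V=\F$. Since $\gamma$ comes from a morphism $\F\to M\otimes N[r]$ in $D(\cC(\g))$, it follows that $a_\lambda\gamma=0$.

By the Leibniz rule and \eqref{confdual}, we have the following identity of $\fd$-linear maps $M\otimes N\to\F[\lambda,\mu]\otimes N$:
\[
(-1)^{p(a)p(f)}(f_\mu\otimes1)\circ a_\lambda=(1\otimes a_\lambda)\circ(f_\mu\otimes1)-(a_\lambda f)_{\lambda+\mu}\otimes1.
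\]
The target is free over $\F[\de]$, and the substitution $\mu=-\lambda-\de$ identifies its coinvariants with $\F[\lambda]\otimes N$. Apply both sides to $\gamma$. The left-hand side gives $0$. The first term on the right gives $a_\lambda\langle f,\gamma\rangle$, by naturality in $N$. The second gives $\langle a_\lambda f,\gamma\rangle$, since $\lambda+\mu$ is replaced by $-\de$. Hence $a_\lambda\langle f,\gamma\rangle=\langle a_\lambda f,\gamma\rangle$.
\end{proof}

\begin{corollary}\label{cck}
Let $\h\subset\g$ be an open subalgebra such that $\g_{\bar0}=\fd_{\bar0}\oplus\h_{\bar0}$, and let $F$ be a finite-dimensional continuous $\h$-module. Then $M(F)$ is a finite conformal module, and $M(F)^c\cong\Pi^sM(F^\vee)$.
\end{corollary}
\begin{proof}
The module $\gr M(F)=S(W)\otimes F$ is finitely generated over $S(\fd_{\bar0})$, and $\dim W_{\bar0}=r$. Apply Theorems \ref{conformal} and \ref{main}(b).
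\end{proof}

Under \cite[Assumptions 3.3]{CCK1}, the subalgebra $\h=\g_{\geq0}$ satisfies the hypothesis of Corollary \ref{cck}. The character \eqref{chi} vanishes on $\g_{>0}$ and equals $\str(\ad a|_{\g_{<0}})$ for $a\in\g_0$. We thus recover \cite[Theorem 3.17]{CCK1}, in which isomorphisms may be odd.

\section{Lie superalgebras of vector fields}\label{sec6}

Let $W(r,s)$ be the Lie superalgebra of formal vector fields in $r$ even and $s$ odd variables. Let $\g$ be a closed transitive subalgebra of it, and let $\h\subset\g$ consist of the fields which vanish at the origin. Then $\h$ acts on $\g/\h$ through the linear parts of its elements, and
\[
\chi(X)=-(\diver X)(0),\qquad X\in\h.
\]
So, up to parity, $M(F)^\star\cong M(F^*)$ whenever $\g$ consists of divergence-free fields. This applies to the series $S$, $H$ and $SHO$ of \cite{K}.

\begin{remark}
Let $\g=K(2k+1,n)$, with its principal gradation, and let $\h=\g_{\geq0}$. Here $\g_{-2}$ is an even line and $\dim\g_{-1}=(2k|n)$, so $\g_{-1}$ is not purely odd for $k>0$. We have $\g_0=\mathfrak{spo}(2k,n)\oplus\F z$, where $\ad z$ acts on $\g_j$ as $j$. The character $\chi$ vanishes on the first summand, and $\chi(z)=n-2k-2$. For $k=0$ this is the value found in \cite[\S5]{CCK1}.
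\end{remark}

The following example shows that the whole complex $\D M$ is needed in order to recover $M$.

\begin{remark}
Let $\g=W(r,0)$ with $r\geq2$, and let $L$ be the kernel of $M(\F)\to\F$. Dualizing, we get a triangle $\F\to M(\Ber)[r]\to\D L\to$. Hence
\[
\E^r(L)\cong M(\Ber),\qquad\E^1(L)\cong\F,
\]
and the other $\E^j(L)$ vanish. So $L^{\star\star}\cong M(\F)$. This module is not isomorphic to $L$, since $\E^1(M(\F))=0$.
\end{remark}

Finally, no other choice of functor can avoid the derived and quotient categories in Theorem \ref{main}.

\begin{proposition}\label{nogo}
Let $\g=W(1,0)$, and let $\h$ be as above. There is no anti-equivalence of $\cM(\g)$, or of $\cM(\g,\h)$, which takes $M(F)$ to $M(F^\vee)$ for all $F$.
\end{proposition}
\begin{proof}
Write $\de=d/dx$. Let $F_t=\F v$ be the $\h$-module with $(x\de)v=tv$ and $(x^k\de)v=0$ for $k\geq2$. Then $F_t^\vee=F_{-t-1}$. The module $M(F_t)$ has a basis $\de^kv$ of eigenvectors of $x\de$, with distinct eigenvalues $t-k$, and
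\[
(x^2\de)\,\de^kv=k(k-1-2t)\,\de^{k-1}v.
\]
Hence $M(F_0^\vee)=M(F_{-1})$ is irreducible. But $M(F_0)$ has a one-dimensional quotient, and an anti-equivalence of abelian categories preserves both simplicity and non-simplicity.
\end{proof}

\end{document}
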